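# Weak solutions for a compressible two-fluid mixture interacting with a Koiter shell: a proof with one limit passage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalousek, Mitra and Nečasová proved that two compressible viscous fluids with a common velocity, enclosed by a nonlinear Koiter shell, admit a weak solution until the shell degenerates. We give a short, self-contained proof of their theorem. After a relaxation of the inertia, the velocity is determined at each instant by a linear elliptic problem, and explicit Lagrangian steps produce solutions with a small residual. A single limit passage then gives the weak solution. There is no Galerkin scheme, density diffusion, artificial pressure, splitting or penalization. The damped and undamped shells are treated together for all $\max\{\gamma,\beta\}\ge2$, which adds the undamped endpoint case.

## 1. Introduction

Let $\Gamma$ be a flat two-dimensional torus and $\Omega\subset\mathbb R^3$ a bounded domain with $\partial\Omega=\varphi(\Gamma)$, where $\varphi$ is a $C^4$ embedding. Let $\nu=\partial_1\varphi\times\partial_2\varphi/|\partial_1\varphi\times\partial_2\varphi|$ be the outer normal. Fix numbers $s_-<0<s_+$ such that
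$$\Lambda(y,s)=\varphi(y)+s\nu(y)$$
maps $\Gamma\times(s_-,s_+)$ diffeomorphically onto a tubular neighbourhood $\mathcal U$ of $\partial\Omega$. These numbers are called $a_{\partial\Omega},b_{\partial\Omega}$ in [KMN]. For a continuous displacement $\eta$ with values in $(s_-,s_+)$, put
$$\varphi_\eta=\varphi+\eta\nu,\qquad \Omega_\eta=(\Omega\setminus\mathcal U)\cup\{\Lambda(y,s):s_-<s<\eta(y)\}.$$
If $\eta$ depends on time, let $Q=\{(t,x):0<t<T,\ x\in\Omega_{\eta(t)}\}$, and let $\widetilde Q$ be the same set with $0\le t\le T$.

The unknowns are two densities $\rho,Z$, a velocity $u$ and the displacement $\eta$. With $r=\rho+Z$, the system is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tZ+\operatorname{div}(Zu)=0&&\text{in }Q,\\
&\partial_t(ru)+\operatorname{div}(ru\otimes u)=\operatorname{div}\mathbb S(\nabla u)-\nabla P(\rho,Z)&&\text{in }Q,\\
&\partial_t^2\eta-\zeta\Delta\partial_t\eta+K'(\eta)=F\cdot\nu,\qquad u\circ\varphi_\eta=\partial_t\eta\,\nu&&\text{on }(0,T)\times\Gamma,\\
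&(\rho,Z,ru,\eta,\partial_t\eta)(0)=(\rho_0,Z_0,m_0,\eta_0,\eta_1).
\end{aligned}\tag{1.1}
$$
Here $\zeta\ge0$, and $K$ is the Koiter energy of Section 2.3. With $\mu,\lambda>0$ and $\mathbb Du$ the symmetric gradient,
$$\mathbb S(\nabla u)=2\mu\big(\mathbb Du-\tfrac13\operatorname{div}u\,\mathbb I\big)+\lambda\operatorname{div}u\,\mathbb I,\qquad F=\big((P\mathbb I-\mathbb S)\circ\varphi_\eta\big)(\partial_1\varphi_\eta\times\partial_2\varphi_\eta).$$
Functions on the fluid domain, including $\nabla u$, are extended by zero. We write $L^pX$ for $L^p(0,T;X)$.

### 1.1. Hypotheses

Let $\gamma,\beta>0$ and $q=\max\{\gamma,\beta\}$. For fixed $0<\underline a<\overline a$, let $\mathcal O=\{(\rho,Z):\rho\ge0,\ \underline a\rho\le Z\le\overline a\rho\}$.

**H1.** $(\rho_0,Z_0)\in\mathcal O$ a.e. in $\Omega_{\eta_0}$.

**H2.** $\rho_0\in L^\gamma$, $Z_0\in L^\beta$, and $m_0=r_0u_0$ with $r_0=\rho_0+Z_0$ and $r_0|u_0|^2\in L^1$. Moreover $\eta_1\in L^2(\Gamma)$, and $\eta_0\in W^{2,2}(\Gamma)$ takes values in $(s_-,s_+)$.

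**H3.** $P\in C(\mathcal O)$, $|P|\le C\rho^\alpha$ for $\rho<1$ with some $\alpha>0$, and
$$c(\rho^\gamma+Z^\beta-1)\le P(\rho,Z)\le C(\rho^\gamma+Z^\beta+1).$$

**H4.** For $\vartheta\in[\underline a,\overline a]$ we have $P(\rho,\vartheta\rho)=\mathcal P(\rho,\vartheta)-\mathcal R(\rho,\vartheta)$, where $\mathcal P(\cdot,\vartheta)$ is nondecreasing. The function $\mathcal R(\cdot,\vartheta)$ is Lipschitz on $[0,\infty)$ and supported in $[0,\overline R]$, both uniformly in $\vartheta$.

The Helmholtz function is defined by $H(0,0)=0$ and
$$H(\rho,\vartheta\rho)=\rho\int_1^\rho P(\tau,\vartheta\tau)\,\tau^{-2}\,d\tau .$$
For $q\ge2$, H3 shows that $H\in C(\mathcal O)$ and
$$c\rho^q-C\le P,\,H\le C(1+\rho^q),\qquad \rho\frac{d}{d\rho}H(\rho,\vartheta\rho)=H+P.\tag{1.2}$$
By H1 and H2, both initial densities belong to $L^q$.

### 1.2. Definition of weak solution and main result

Given a momentum $m$ and a shell velocity $\xi$, set
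$$
\begin{aligned}
\mathcal F_t(\phi)&=\Big[\int m\cdot\phi\Big]_0^t-\int_0^t\!\!\int\Big(m\cdot\partial_t\phi+\big(m\otimes u-\mathbb S(\nabla u)\big):\nabla\phi\Big),\\
\mathcal G_t(b)&=\Big[\int_\Gamma\xi b\Big]_0^t-\int_0^t\!\!\int_\Gamma\big(\xi\,\partial_tb-\zeta\nabla\partial_t\eta\cdot\nabla b\big)+\int_0^t\langle K'(\eta),b\rangle .
\end{aligned}
$$

**Definition 1.1.** A quadruple $(\rho,Z,u,\eta)$, with $m=ru$ and $\xi=\partial_t\eta$, is a *bounded energy weak solution* on $(0,T)$ if the following conditions hold.

(i) For some $\kappa>0$,
$$
\begin{gathered}
0\le\rho,Z\in C_w([0,T];L^q),\quad m\in C_w([0,T];L^{2q/(q+1)}),\quad r|u|^2\in L^\infty L^1,\quad P(\rho,Z)\in L^1(Q),\\
u\in L^2W^{1,2}(\Omega_{\eta(t)}),\qquad \eta\in L^\infty W^{2,2}\cap L^2W^{2+\kappa,2},\\
\xi\in C_w([0,T];L^2)\cap L^2W^{\kappa,2},\qquad \zeta\xi\in L^2W^{1,2}.
\end{gathered}
$$
The initial conditions hold, and the trace of $u$ is $\partial_t\eta\,\nu$.

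(ii) For every $t\in[0,T]$, $\phi\in C^1([0,T]\times\mathbb R^3;\mathbb R^3)$ and $b\in L^2W^{2,2}$ with $\phi\circ\varphi_\eta=b\nu$,
$$\mathcal F_t(\phi)+\mathcal G_t(b)=\int_0^t\!\!\int P(\rho,Z)\operatorname{div}\phi.\tag{1.3}$$

(iii) For $f\in\{\rho,Z\}$, every $t\in[0,T]$ and every $\psi\in C^1([0,T]\times\mathbb R^3)$,
$$\Big[\int f\psi\Big]_0^t=\int_0^t\!\!\int f(\partial_t\psi+u\cdot\nabla\psi).$$

(iv) For a.e. $t$,
$$\int\big(\tfrac12r|u|^2+H\big)(t)+\tfrac12\|\xi(t)\|_2^2+K(\eta(t))+\int_0^t\Big(\int\mathbb S(\nabla u):\nabla u+\zeta\|\nabla\xi\|_2^2\Big)\le E_0,$$
where $E_0=\int\big(\frac12r_0|u_0|^2+H(\rho_0,Z_0)\big)+\frac12\|\eta_1\|_2^2+K(\eta_0)$.

**Theorem 1.2.** *Assume H1–H4, $\max\{\gamma,\beta\}\ge2$ and $\zeta\ge0$. There are $T_F\in(0,\infty]$ and a quadruple which is a bounded energy weak solution of (1.1) on $(0,T)$ for every $T<T_F$. If $T_F<\infty$, then $\lim_{t\to T_F}\eta(t,y)\in\{s_-,s_+\}$ for some $y\in\Gamma$.*

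**Remark 1.3.** This contains both cases of the main theorem of [KMN], namely $q>2$, $\zeta=0$ and $q\ge2$, $\zeta>0$. That paper also assumes differentiability and derivative bounds for $P$, and a special structure of $\mathcal P$ when $q=2$. None of these is needed here. For $\zeta=0$ it obtains $u\in L^2W^{1,p}$ with $p<2$.

In the arXiv version of [KMN], the definition of weak solution has the opposite sign in front of the $\zeta$-term in (1.3), and its dissipation terms in (iv) are not integrated over $(0,t)$. We read these as misprints and use the forms dictated by (1.1).

### 1.3. Ideas and strategy

- **Relaxation.** We write the momentum as $rw$ and let $w$ relax to the transport velocity $u$ on a time scale $\varepsilon$. The shell is treated likewise. The balance of forces becomes a coercive linear problem for $(u,\partial_t\eta)$. A small sink keeps the densities bounded.

- **Construction.** We solve this linear problem only up to an error $\varepsilon$, so its solution may be taken Lipschitz. Each particle then moves briefly on a straight line, and all unknowns are given by formulas. Zorn's lemma joins these steps. The error is small against all test functions, so the effective viscous flux argument applies directly to these approximations.

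- **Normal test fields.** Extend a function $b$ on $\Gamma$ constantly along normals. The divergence of $b\nu$ then contains no derivative of $b$. This replaces solenoidal extension operators and gives Korn's inequality without loss.

- **Limit passage.** We pass to the limit only with test functions independent of $\varepsilon$, and enlarge the class afterwards. Strong convergence of $\partial_t\eta$ is therefore never needed. Equi-integrability of $\rho^2$ makes an oscillation defect estimate unnecessary.

### 1.4. Bibliographical remarks

*(i) Fluids and shells.* Weak solutions for compressible fluids coupled to shells were constructed in [BS1, BS2]; see also [M+]. The only earlier proof of the two-fluid theorem known to us is [KMN]. It uses three successive limits, and for its fluid subproblem it invokes a modification of the multi-level construction in [NP].

Testing the shell with difference quotients is due to Muha and Schwarzacher [MS]. A Korn equality for solenoidal fields with normal boundary values appears in [LR] and [MS, Lemma 4.1], and Lemma 2.1 is its compressible counterpart. The exclusion of pressure concentration at the boundary follows [K, BS1].

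*(ii) Compactness of the densities.* The effective viscous flux argument is that of [L, FNP], and the Gronwall argument for non-monotone pressures comes from [F]. The reduction to one density is due to [VWY, NP]. We carry it out with the entropy of mixing.

*(iii) Approximation schemes.* Our relaxation is a differential version of the time delay of [BeKS], which was used for compressible fluids in [BrKS] together with density diffusion and artificial pressure. A damping term in the continuity equation occurs in the five-parameter scheme of [CMZ]. Extending approximate solutions by a maximality principle is a standard device in viability theory [CNV]. We have not seen the combination used in Section 3 elsewhere.

No result on fluid–structure interaction or on the existence of compressible flows is used below. Apart from textbook functional analysis, the quoted facts are stated in Section 5.

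## 2. Geometry, key lemmas and the Koiter energy

We regard $y$, $s$ and functions on $\Gamma$ as functions on $\mathcal U$. Thus $\nabla s=\nu$, and $\nu\cdot\nabla b=0$ for $b=b(y)$. The Jacobian of $\Lambda$ is $|\partial_1\varphi\times\partial_2\varphi|\,\overline\gamma(y,s)$, where $\overline\gamma$ is the quadratic polynomial in $s$ used in [KMN]. Since $\Lambda$ is a diffeomorphism, $\overline\gamma>0$ on $\Gamma\times(s_-,s_+)$. Hence the Koiter energy can degenerate only at $s_\pm$.

Let $I\subset(s_-,s_+)$ be a compact interval containing the values of $\eta$. Choose $\delta_0>0$ and $\chi\in C_c^\infty(s_-,s_+)$ with $\chi=1$ on $I+[-\delta_0,\delta_0]$. Put $N=\chi(s)\nu$, extended by zero. Then
$$\operatorname{div}(bN)=b\operatorname{div}N\qquad\text{for }b=b(y).\tag{2.1}$$
We also write $D_zb=b(\cdot+z)-b$ for $z\in\mathbb R^2$, $|z|\le1$.

### 2.1. Korn and Sobolev inequalities

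A field $\phi\in W^{1,2}(\Omega_\eta)$ has trace $b\nu$ if it tends to $b\nu$ along almost every normal line. This is the usual trace after flattening the boundary along normals. In that case
$$|\phi(\Lambda(y,s))-b(y)\nu(y)|\le\int_s^{\eta(y)}|\partial_s\phi|\,ds'.\tag{2.2}$$

Let $\eta\in W^{3,2}(\Gamma)\subset C^1(\Gamma)$. A *Lipschitz pair* $(\phi,b)$ consists of a compactly supported Lipschitz field $\phi$ on $\mathbb R^3$ and a function $b\in W^{3,2}(\Gamma)$ with $\phi\circ\varphi_\eta=b\nu$. Let $V(\eta)$ be the closure of these pairs in $W^{1,2}(\Omega_\eta)\times W^{3,2}(\Gamma)$.

**Lemma 2.1.** *For $(\phi,b)\in V(\eta)$,*
$$\|\phi\|_{W^{1,2}(\Omega_\eta)}^2\le C\Big(\int_{\Omega_\eta}\mathbb S(\nabla\phi):\nabla\phi+\|b\|_2^2\Big),\tag{2.3}$$
$$\|\phi\|_{L^5(\Omega_\eta)}+\|b\|_{10/3}+|z|^{-1/50}\|D_zb\|_{10/3}\le C\|\phi\|_{W^{1,2}(\Omega_\eta)}.\tag{2.4}$$
*The first constant depends on $\eta$ only through $I$, and the second only through $I$ and a bound for $\|\eta\|_{W^{2,2}}$.*

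*Proof.* It suffices to consider Lipschitz pairs. The quantity
$$\mathcal N(\phi)=\int_{\Omega_\eta}\big(\nabla\phi:\nabla\phi^\top-(\operatorname{div}\phi)^2\big)$$
is unchanged when an element of $W_0^{1,2}$ is added to $\phi$, by integration by parts. Hence $\mathcal N(\phi)=\mathcal N(bN)$. Both $N$ and $(N\cdot\nabla)N$ are parallel to $\nu$, and thus orthogonal to $\nabla b$. All terms containing $\nabla b$ therefore vanish:
$$\mathcal N(bN)=\int_{\Omega_\eta}b^2\big(\nabla N:\nabla N^\top-(\operatorname{div}N)^2\big).$$
It follows that
$$\|\nabla\phi\|_2^2=2\|\mathbb D\phi\|_2^2-\|\operatorname{div}\phi\|_2^2-\mathcal N(\phi)\le C\int\mathbb S(\nabla\phi):\nabla\phi+C\|b\|_2^2 .$$
Inequality (2.2) bounds $\phi$ in $L^2(\Omega_\eta\cap\operatorname{supp}\chi)$ by $C(\|\nabla\phi\|_2+\|b\|_2)$. Poincaré's inequality for $(1-\chi)\phi\in W_0^{1,2}$ then gives (2.3).

For (2.4), note that $\|(1-\chi)\phi\|_6\le C\|\phi\|_{W^{1,2}}$. Put $g(y,\tau)=(\chi\phi)(\Lambda(y,\eta(y)-\tau))$ for $\tau>0$, extended by zero. Since $\nabla\eta\in L^{38}$, Hölder's inequality gives $\|g\|_{W^{1,19/10}}\le C\|\phi\|_{W^{1,2}}$. Now use $W^{1,19/10}\subset L^5$ in three dimensions. The trace $b\nu$ of $g$ lies in $W^{9/19,19/10}(\Gamma)\subset W^{1/50,10/3}(\Gamma)$. ∎

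### 2.2. The renormalized continuity equation

Put $d=\eta-s$ on $\mathcal U$. For $2\delta<\delta_0$, define on $\widetilde Q$ the cut-off
$$\theta_\delta=\min\{(d/\delta-1)_+,1\}\ \text{ in }\mathcal U,\qquad\theta_\delta=1\ \text{ in }\Omega\setminus\mathcal U .$$

**Lemma 2.2.** *Let $\eta\in C([0,T]\times\Gamma)\cap W^{1,2}((0,T)\times\Gamma)$ take values in $I$. Let $u\in L^2W^{1,2}(\Omega_{\eta(t)})$ have trace $\partial_t\eta\,\nu$. Let $0\le f\in C_w([0,T];L^2)$ vanish outside $\Omega_{\eta(t)}$ and solve $\partial_tf+\operatorname{div}(fu)=-\sigma f$ in $Q$, where $\sigma f(1+|\log f|)\in L^1$. If $B\in C^1[0,\infty)$, $B(0)=0$ and $B'$ is bounded, then*
$$\partial_tB(f)+\operatorname{div}(B(f)u)=\big(B(f)-fB'(f)\big)\operatorname{div}u-\sigma fB'(f)\quad\text{in }Q.\tag{2.5}$$
*For every $t$, the increment $[\int B(f)]_0^t$ equals the integral of the right-hand side over $Q\cap\{t'<t\}$. Moreover,*
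$$\Big[\int f\log f\Big]_0^t=-\int_0^t\!\!\int\big(f\operatorname{div}u+\sigma f(1+\log f)\big).\tag{2.6}$$

*Proof.* First let $B'$ have compact support. Mollify the equation in $x$, multiply by $B'$ of the mollified density, and use the commutator lemma (A) of Section 5. The mollifications of $f(t)$ converge in $L^2$ for every $t$. We thus obtain the weak form of (2.5) between the times $0$ and $t$, for smooth test functions compactly supported in $\widetilde Q$. Since $B(f)$ is bounded, $\theta_\delta$ is an admissible test function by approximation.

We have $\nu\cdot\nabla d=-1$, so
$$(\partial_t+u\cdot\nabla)d=(u-\partial_t\eta\,\nu)\cdot\nabla d .$$
By (2.2),
$$\int_Q|(\partial_t+u\cdot\nabla)\theta_\delta|\le C\int_0^T\!\!\int_\Gamma(1+|\nabla\eta|)\int_{\eta-2\delta}^{\eta}|\partial_su|\,ds\,dy\,dt\longrightarrow0 .$$
This proves the integrated identity. For general $B$, apply it to $B(f)\omega(f/j)$, where $\omega\in C_c^\infty$ equals $1$ near $0$. Dominated convergence applies as $j\to\infty$ because $f\operatorname{div}u\in L^1$.

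Finally take $B_j(f)=f\log\frac{f+1/j}{1+f/j}$. Then $B_j'$ is bounded, $|B_j|\le f|\log f|$ and $0\le fB_j'-B_j\le f$. Also $B_j\to f\log f$ and $fB_j'-B_j\to f$. This gives (2.6). ∎

### 2.3. The Koiter energy

For a thickness $h>0$,
$$K(\eta)=\frac h4\int_\Gamma\mathcal A\mathsf G:\mathsf G+\frac{h^3}{48}\int_\Gamma\mathcal A\mathsf R:\mathsf R,$$
$$\mathsf G_{ij}=\partial_i\varphi_\eta\cdot\partial_j\varphi_\eta-\partial_i\varphi\cdot\partial_j\varphi,\qquad \mathsf R_{ij}=\frac{\partial_{ij}\varphi_\eta\cdot(\partial_1\varphi_\eta\times\partial_2\varphi_\eta)}{|\partial_1\varphi\times\partial_2\varphi|}-\partial_{ij}\varphi\cdot\nu .$$
The elasticity tensor $\mathcal A(y)$ is $C^1$, symmetric and uniformly positive definite on symmetric matrices. Inserting $\partial_i\varphi_\eta=\partial_i\varphi+\eta\partial_i\nu+\partial_i\eta\,\nu$ gives
$$\mathsf G=\nabla\eta\otimes\nabla\eta+\mathsf G_0(y,\eta),\qquad\mathsf R=\overline\gamma(y,\eta)\nabla^2\eta+\mathsf R_0(y,\eta,\nabla\eta).$$
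Here $\mathsf G_0,\mathsf R_0$ are polynomials with $C^1$ coefficients, and $\mathsf R_0$ is at most quadratic in $\nabla\eta$. Thus $K$ is a continuous polynomial on $W^{2,2}$, and $K':W^{2,2}\to(W^{2,2})'$ is Lipschitz on bounded sets. The same formulas give
$$\|\eta\|_{W^{1,4}}^4\le C(1+K(\eta)),\qquad\|\eta\|_{W^{2,2}}^2\le C_I(1+K(\eta)),\tag{2.7}$$
where the first constant does not depend on $I$.

**Lemma 2.3.** *With constants depending on $I$ and a bound for $\|\eta\|_{W^{2,2}}$,*
$$\langle K'(\eta),D_{-z}D_z\eta\rangle\ge c\|D_z\nabla^2\eta\|_2^2-C|z|^{1/2}.$$

*Proof.* Differentiation gives
$$\langle K'(\eta),b\rangle=\int_\Gamma\big((\mathsf A\nabla^2\eta+F_2):\nabla^2b+F_1\cdot\nabla b+F_0b\big),$$
with $\mathsf A=\frac{h^3}{24}\overline\gamma^2\mathcal A\ge c$, $F_2=\frac{h^3}{24}\overline\gamma\mathcal A\mathsf R_0$ and $\|F_1\|_{4/3}+\|F_0\|_1\le C$. Sobolev embedding and interpolation give
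$$\|D_z\eta\|_\infty+\|D_z\nabla\eta\|_4\le C|z|^{1/2}.$$
For $b=D_{-z}D_z\eta$, the terms with $F_1$ and $F_0$ are therefore $O(|z|^{1/2})$. The same bound gives $\|D_z\mathsf A\|_\infty+\|D_zF_2\|_2\le C|z|^{1/2}$. The remaining term equals
$$\int_\Gamma\big(\mathsf A(\cdot+z)D_z\nabla^2\eta+(D_z\mathsf A)\nabla^2\eta+D_zF_2\big):D_z\nabla^2\eta,$$
and the claim follows. ∎

## 3. The relaxed problem

### 3.1. Definition of approximate solutions

Let $\varepsilon>0$ be small, and put $M=\varepsilon^{-1/2}$ and $I_\varepsilon=[s_-+\varepsilon,s_+-\varepsilon]$. By (1.2) we may assume that $H+P\ge c\rho^q$ for $\rho\ge M$.

A *state* is a tuple $U=(\eta,\xi,\rho,Z,w)$ such that:

- $\eta\in W^{3,2}(\Gamma)$ takes values in $I_\varepsilon$, and $\xi\in L^2(\Gamma)$;
- $(\rho,Z)\in\mathcal O$, $\rho\le2M$, and $\rho=0$ outside $\Omega_\eta$;
- $\sqrt r\,w\in L^2$.

The values of $w$ on $\{r=0\}$ are irrelevant. The momentum of the state is $m=rw$, and its energy is
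$$E=\int\big(\tfrac12r|w|^2+H\big)+\tfrac12\|\xi\|_2^2+K(\eta).$$

For $(u,e)\in V(\eta)$, define the residual $\operatorname{Res}\in V(\eta)'$ by
$$
\begin{aligned}
\langle\operatorname{Res},(\phi,b)\rangle={}&\int_{\Omega_\eta}\Big(\frac r\varepsilon(u-w)\cdot\phi+\mathbb S(\nabla u):\nabla\phi-P\operatorname{div}\phi\Big)\\
&+\int_\Gamma\Big(\frac{e-\xi}\varepsilon\,b+\zeta\nabla e\cdot\nabla b\Big)+\varepsilon(e,b)_{W^{3,2}}+\langle K'(\eta),b\rangle .
\end{aligned}
$$
Given also a function $\sigma\ge0$, define the dissipation
$$
\begin{aligned}
\operatorname{Diss}={}&\int_{\Omega_\eta}\Big(\mathbb S(\nabla u):\nabla u+\frac r\varepsilon|u-w|^2+\sigma\big(\tfrac12r|w|^2+H+P\big)\Big)\\
&+\frac1\varepsilon\|e-\xi\|_2^2+\zeta\|\nabla e\|_2^2+\varepsilon\|e\|_{W^{3,2}}^2 .
\end{aligned}
$$

**Definition 3.1.** An *$\varepsilon$-solution* on $[0,T]$ consists of states $U(t)$, $0\le t\le T$, a field $u\in L^2W^{1,2}(\Omega_{\eta(t)})$ and a function $0\le\sigma\in L^1(Q)$, with the following properties.

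(a) $\eta\in W^{1,2}(0,T;W^{3,2})$, $\xi\in W^{1,2}(0,T;L^2)$ and $\rho,Z,m\in C_w([0,T];L^2(\mathbb R^3))$.

(b) $\sigma=0$ where $\rho\le M$. For $f\in\{\rho,Z\}$, in the sense of distributions on $(0,T)\times\mathbb R^3$,
$$\partial_tf+\operatorname{div}(fu)=-\sigma f,\qquad\partial_tm+\operatorname{div}(m\otimes u)=\frac r\varepsilon(u-w)-\sigma m.\tag{3.1}$$
Moreover $\varepsilon\partial_t\xi=\partial_t\eta-\xi$.

(c) With $e=\partial_t\eta$, for a.e. $t$ we have $(u,e)\in V(\eta)$ and $\|\operatorname{Res}\|_{V(\eta)'}\le\varepsilon$.

(d) $E(t)+\int_0^t\operatorname{Diss}\le E(0)+\varepsilon t$ for every $t$.

The initial state is chosen as follows. Let $\eta_0^\varepsilon$ be the mollification of $\eta_0$ at scale $\varepsilon^{1/4}$, and set
$$\eta(0)=\eta_0^\varepsilon,\quad\xi(0)=\eta_1,\quad w(0)=u_0,\quad(\rho,Z)(0)=(\rho_0,Z_0)\mathbf 1_{\{\rho_0\le M\}\cap\Omega_{\eta_0^\varepsilon}} .$$
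Then $\varepsilon\|\eta_0^\varepsilon\|_{W^{3,2}}^2\le C\varepsilon^{1/2}$. By dominated convergence, the initial densities and momenta converge strongly and $E(0)\to E_0$.

### 3.2. One Lagrangian step

**Lemma 3.2.** *Let $U$ be a state whose displacement takes values in the interior of $I_\varepsilon$. Then an $\varepsilon$-solution starting from $U$ exists on some interval of positive length.*

*Proof.* The map $(u,e)\mapsto\operatorname{Res}$ is continuous and affine from $V(\eta)$ to its dual. Its linear part is coercive by (2.3), so it has a zero by the Lax–Milgram theorem. A Lipschitz pair $(v,e)$ close enough to this zero satisfies
$$\|\operatorname{Res}\|_{V(\eta)'}<\varepsilon,\qquad\langle\operatorname{Res},(v,e)\rangle<\varepsilon.\tag{3.2}$$

For small $t\ge0$, the map $X_t=\mathrm{id}+tv$ is a bi-Lipschitz homeomorphism of $\mathbb R^3$. It sends $\varphi_\eta(y)$ to $\varphi_{\eta+te}(y)$, and hence maps $\Omega_\eta$ onto $\Omega_{\eta+te}$. Put
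$$J_t=\det\nabla X_t,\qquad\ell=1+\|\operatorname{div}v\|_\infty,\qquad\sigma_0=\ell\,\mathbf 1_{\{\rho>3M/2\}} .$$
Symbols without a time argument refer to $U$. Define
$$
\begin{aligned}
&\eta(t)=\eta+te,&&\xi(t)=e+\exp(-t/\varepsilon)(\xi-e),\\
&u(t)\circ X_t=v,&&w(t)\circ X_t=v+\exp(-t/\varepsilon)(w-v),\\
&\sigma(t)\circ X_t=\sigma_0,&&(\rho,Z)(t)\circ X_t=(\rho,Z)\exp(-t\sigma_0)/J_t .
\end{aligned}
$$
For small $t$ we have $J_t\ge\exp(-\ell t)$, and $J_t\to1$ uniformly as $t\to0$. Thus $\rho(t)\circ X_t$ stays in $(M,2M]$ where $\rho>3M/2$, and stays below $2M$ elsewhere. So $U(t)$ is a state. The change of variables $x\mapsto X_t(x)$ gives (a) and (b).

The map $(\phi,b)\mapsto(\phi\circ X_t,b)$ is an isomorphism from $V(\eta(t))$ onto $V(\eta)$. Its norm and the norm of its inverse tend to $1$ as $t\to0$. Pull the residual back by this map. As $t\to0$:

- $\nabla X_t\to\mathbb I$ uniformly;
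- the pulled-back densities and pressure converge uniformly;
- the pulled-back momentum and $\xi(t)$ converge in $L^2$;
- $K'(\eta(t))\to K'(\eta)$ in $(W^{2,2})'$.

Hence both inequalities (3.2) persist for small $t$, with $(u(t),e)$ in place of $(v,e)$. This proves (c).

Finally, $Z/\rho$ is constant along trajectories and $\partial_tJ_t=J_t(\operatorname{div}u)\circ X_t$. Differentiating in Lagrangian variables and using (1.2), we get
$$
\begin{aligned}
\frac d{dt}\int H&=-\int\big(P\operatorname{div}u+\sigma(H+P)\big),\\
\frac d{dt}\int\tfrac12r|w|^2&=\int\Big(\frac r\varepsilon(u-w)\cdot w-\frac\sigma2r|w|^2\Big),\\
\frac d{dt}\big(\tfrac12\|\xi\|_2^2+K(\eta)\big)&=\int_\Gamma\frac{e-\xi}\varepsilon\,\xi+\langle K'(\eta),e\rangle .
\end{aligned}
$$
Their sum is $E'+\operatorname{Diss}=\langle\operatorname{Res},(u,e)\rangle<\varepsilon$, which gives (d). ∎

### 3.3. Existence of approximate solutions

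**Proposition 3.3.** *There is an $\varepsilon$-solution with the prescribed initial state on an interval $[0,T_\varepsilon]$, $T_\varepsilon\le1/\varepsilon$, such that either $T_\varepsilon=1/\varepsilon$ or $\eta(T_\varepsilon)$ touches $\partial I_\varepsilon$.*

*Proof.* Order the $\varepsilon$-solutions with this initial state on intervals $[0,T]$, $0\le T\le1/\varepsilon$, by extension. Since $\varepsilon$-solutions can be concatenated, Lemma 3.2 shows that a maximal element has the stated property. By Zorn's lemma, it remains to find an upper bound for a chain without a largest element. Its union is defined on an interval $[0,t^*)$.

The energy is bounded below, so (d) bounds $E$ and $\int_0^{t^*}\operatorname{Diss}$. Together with (2.3), this gives on $(0,t^*)$
$$\partial_t\eta\in L^2W^{3,2},\quad\partial_t\xi\in L^2L^2,\quad u\in L^2W^{1,2},\quad m\in L^\infty L^2,\quad\sigma,\ \sigma m\in L^1 .$$
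Thus $\eta$ and $\xi$ have strong limits at $t^*$. By (3.1), $\rho$, $Z$ and $m$ have weak $L^2$ limits there. The pointwise constraints on $(\rho,Z)$ pass to these limits. The kinetic energy is weakly lower semicontinuous, because
$$\int\frac{|m|^2}{2r}=\sup_{\psi\in C_c}\int\big(m\cdot\psi-\tfrac12r|\psi|^2\big).\tag{3.3}$$
The limits therefore form a state, and (a)–(c) hold on $[0,t^*]$.

Apply Lemma 2.2 on $[0,t^*]$ to $f=\rho,Z$, with $B(f)=f^2$ on their bounded range. It shows that $\|f(t)\|_2$ is continuous, so the densities converge strongly as $t\to t^*$. Hence $\int H$ converges, and (d) holds at $t^*$ too. ∎

## 4. The limit passage $\varepsilon\to0$

We take the solutions of Proposition 3.3 along a sequence $\varepsilon\to0$ and pass to subsequences without relabelling. A superscript $\varepsilon$ marks the approximations, and a bar denotes a weak $L^1$ limit. Constants are independent of $\varepsilon$.

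### 4.1. The interval of existence and uniform bounds

Since $\varepsilon t\le1$, (d) bounds the energy and the total dissipation on $[0,T_\varepsilon]$. By (2.7), $\eta^\varepsilon$ is bounded in $L^\infty W^{1,4}$. Also $\xi^\varepsilon$ is bounded in $L^\infty L^2$, and $\|\partial_t\eta^\varepsilon-\xi^\varepsilon\|_{L^2L^2}\le C\varepsilon^{1/2}$.

Extend $\eta^\varepsilon$ constantly beyond $T_\varepsilon$. By the Arzelà–Ascoli theorem, $\eta^\varepsilon\to\eta$ locally uniformly on $[0,\infty)\times\Gamma$. Let $T_F\in(0,\infty]$ be the first time at which $\eta$ touches $\{s_-,s_+\}$. The last assertion of Theorem 1.2 follows from the continuity of $\eta$.

Fix $T<T_F$. For small $\varepsilon$, the values of $\eta^\varepsilon$ on $[0,T]$ lie in a fixed compact interval $I\subset(s_-,s_+)$. Hence $T_\varepsilon>T$. It suffices to work on $[0,T]$ and then take a diagonal subsequence as $T\uparrow T_F$.

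By (d), (1.2), (2.7) and Lemma 2.1, the following quantities are bounded:
$$
\begin{gathered}
\eta^\varepsilon\ \text{in }L^\infty W^{2,2},\qquad\sqrt\varepsilon\,\eta^\varepsilon\ \text{in }W^{1,2}(0,T;W^{3,2}),\qquad\sqrt\zeta\,\nabla\partial_t\eta^\varepsilon\ \text{in }L^2L^2,\\
\partial_t\eta^\varepsilon,\ |z|^{-1/50}D_z\partial_t\eta^\varepsilon\ \text{in }L^2L^{10/3},\qquad u^\varepsilon\ \text{in }L^2W^{1,2}\cap L^2L^5,\\
\rho^\varepsilon,Z^\varepsilon\ \text{in }L^\infty L^q,\qquad P^\varepsilon\ \text{in }L^\infty L^1,\qquad m^\varepsilon\ \text{in }L^\infty L^{2q/(q+1)}\subset L^\infty L^{4/3}.
\end{gathered}\tag{4.1}
$$
Since $r^\varepsilon\le CM$, we have $\|m^\varepsilon-r^\varepsilon u^\varepsilon\|_{L^2L^2}^2\le CM\varepsilon\to0$. Hölder's inequality now bounds
$$m^\varepsilon\ \text{in }L^2L^{10/7},\qquad m^\varepsilon\otimes u^\varepsilon\ \text{in }L^2L^{20/19}.\tag{4.2}$$

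The sink acts only where $\rho^\varepsilon>M$, and $\iint\sigma^\varepsilon\big((\rho^\varepsilon)^2+r^\varepsilon|w^\varepsilon|^2\big)\le C$. Therefore, for $f\in\{\rho,Z,r\}$,
$$\|\sigma^\varepsilon f^\varepsilon(1+|\log f^\varepsilon|)\|_{L^1}+\|\sigma^\varepsilon m^\varepsilon\|_{L^1}\le C\varepsilon^{1/4}.\tag{4.3}$$

For continuous, compactly supported $\phi$ on $[0,T]\times\mathbb R^3$, put
$$\|\phi\|_*=\|\phi\|_\infty+\|\nabla\phi\|_{L^2L^{20}}+\|\partial_t\phi\|_{L^2L^{10/3}} .$$
By (4.1) and (4.2),
$$|\mathcal F_t^\varepsilon(\phi)|\le C\|\phi\|_*.\tag{4.4}$$

Suppose that $\|\phi\|_*<\infty$, $b\in W^{1,2}(0,T;W^{3,2})$ and $(\phi(t),b(t))\in V(\eta^\varepsilon(t))$ for a.e. $t$. Test the equation for $m^\varepsilon$ with $\phi$, which is allowed by mollification, and the equation for $\xi^\varepsilon$ with $b$. Eliminating the relaxation terms by (c), we obtain the approximate momentum equation
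$$\Big|\mathcal F^\varepsilon_t(\phi)+\mathcal G^\varepsilon_t(b)+\varepsilon\!\int_0^t(\partial_t\eta^\varepsilon,b)_{W^{3,2}}-\int_0^t\!\!\int P^\varepsilon\operatorname{div}\phi\Big|\le C\varepsilon^{1/4}\|\phi\|_*+C\varepsilon\|b\|_{L^2W^{3,2}}.\tag{4.5}$$

### 4.2. Compactness of the shell energy

Use (4.5) with $t=T$, $b=D_{-z}D_z\eta^\varepsilon$ and $\phi=bN$. By (4.1) and interpolation,
$$\|b\|_\infty\le C|z|^{1/2},\qquad\|\nabla b\|_{L^\infty L^{20}}\le C|z|^{1/10},\qquad\|\partial_tb\|_{L^2L^{10/3}}\le C|z|^{1/50}.$$
By (4.4) and (2.1), the term $\mathcal F_T^\varepsilon(\phi)$, the pressure term and the terms containing $\xi^\varepsilon$ are all $O(|z|^{1/50})$. The two damping terms add up to
$$\Big[\frac\zeta2\|D_z\nabla\eta^\varepsilon\|_2^2+\frac\varepsilon2\|D_z\eta^\varepsilon\|_{W^{3,2}}^2\Big]_0^T\ge-C|z|^2-C\varepsilon^{1/2}.$$
Also $\varepsilon\|b\|_{L^2W^{3,2}}\le C\varepsilon^{1/2}$. Lemma 2.3 therefore gives
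$$\|D_z\nabla^2\eta^\varepsilon\|_{L^2L^2}^2\le C\big(|z|^{1/50}+\varepsilon^{1/2}\big).$$

The spatial mollification of $\nabla^2\eta^\varepsilon$ at scale $\delta$ thus differs from $\nabla^2\eta^\varepsilon$ by at most $C(\delta^{1/100}+\varepsilon^{1/4})$ in $L^2L^2$. For fixed $\delta$, these mollifications converge uniformly. Consequently
$$\eta^\varepsilon\to\eta\ \text{ in }L^2W^{2,2},\qquad K'(\eta^\varepsilon)\to K'(\eta)\ \text{ in }L^2(W^{2,2})'.\tag{4.6}$$
The difference estimates pass to the limit. For $0<\kappa<1/100$ they give
$$\eta\in L^2W^{2+\kappa,2}\subset L^2W^{1,\infty},\qquad\partial_t\eta\in L^2W^{\kappa,2}.\tag{4.7}$$

### 4.3. Weak limits and the kinematic condition

Every compact subset of $\widetilde Q$ lies in $\widetilde Q^\varepsilon$ for small $\varepsilon$. We may assume that $u^\varepsilon\rightharpoonup u$ and $\nabla u^\varepsilon\rightharpoonup\nabla u$ in $L^2$, with all functions extended by zero.

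We have three sources of equicontinuity in time, each up to an error that vanishes uniformly as $\varepsilon\to0$:

- (3.1) and (4.3), for $\int\rho^\varepsilon\psi$ and $\int Z^\varepsilon\psi$;
- (4.5) on cylinders in $\widetilde Q$, for $\int m^\varepsilon\cdot\psi$ with $\psi$ supported in the base;
- (4.5) with $(bN,b)$, $b\in C^\infty(\Gamma)$, for $\int m^\varepsilon\cdot bN+\int_\Gamma\xi^\varepsilon b$.

By the Arzelà–Ascoli theorem and (4.1), for every $t\in[0,T]$,
$$(\rho^\varepsilon,Z^\varepsilon,m^\varepsilon,\xi^\varepsilon)(t)\rightharpoonup(\rho,Z,m,\xi)(t)\quad\text{in }L^q\times L^q\times L^{2q/(q+1)}\times L^2.\tag{4.8}$$
The limits are weakly continuous and take the prescribed initial values. The first three vanish outside $\Omega_{\eta(t)}$, and $\xi=\partial_t\eta$.

Lemma 5.1, applied with $\psi u^\varepsilon$ for $\psi\in C_c^\infty(Q)$, identifies the limits of products with $u^\varepsilon$. These products are bounded in some $L^p$, $p>1$. Hence, weakly in $L^1((0,T)\times\mathbb R^3)$,
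$$\rho^\varepsilon u^\varepsilon\rightharpoonup\rho u,\qquad Z^\varepsilon u^\varepsilon\rightharpoonup Zu,\qquad m^\varepsilon\otimes u^\varepsilon\rightharpoonup m\otimes u .$$
It follows that $m=ru$ and that Definition 1.1(iii) holds.

To identify the trace, work on $\Gamma\times(I+[-\delta_0,\delta_0])$ and continue $u^\varepsilon$ by $\partial_t\eta^\varepsilon\nu$ for $s>\eta^\varepsilon$. The continued fields and their $s$-derivatives are bounded in $L^2$. Their weak limit is thus absolutely continuous on almost every normal line. It equals $u$ for $s<\eta$ and $\partial_t\eta\,\nu$ for $s>\eta$. So $u$ has trace $\partial_t\eta\,\nu$, and Lemma 2.2 applies to the limit with $\sigma=0$.

### 4.4. Equi-integrability of the pressure

*Near the shell.* Let $d^\varepsilon=\eta^\varepsilon-s$ and $\delta<\delta_0$. Use (4.5) with $b=0$ and $\phi=-\min\{d^\varepsilon_+,\delta\}N$. Then
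$$\operatorname{div}\phi=\mathbf 1_{\{0<d^\varepsilon<\delta\}}+O(\delta),\qquad\|\phi\|_*\le C\delta^{1/20},$$
where the second bound uses $\nabla\eta^\varepsilon\in L^\infty L^{20}$ and $\partial_t\eta^\varepsilon\in L^2L^{10/3}$. By (4.4) and (1.2),
$$\iint_{\{0<d^\varepsilon<\delta\}}(\rho^\varepsilon)^q\le C\delta^{1/20}.\tag{4.9}$$

*In the interior.* Let $B\in C^1[0,\infty)$ satisfy $B(0)=0$, with $B'$ compactly supported. For small $\varepsilon$ we have $\sigma^\varepsilon B'(\rho^\varepsilon)=0$. By (2.5), $B^\varepsilon=B(\rho^\varepsilon)$ then solves
$$\partial_tB^\varepsilon+\operatorname{div}(B^\varepsilon u^\varepsilon)=G^\varepsilon:=\big(B(\rho^\varepsilon)-\rho^\varepsilon B'(\rho^\varepsilon)\big)\operatorname{div}u^\varepsilon.\tag{4.10}$$
Fix $\psi\in C_c^\infty(Q)$. With $\Pi=\nabla^2\Delta^{-1}$, put
$$A^\varepsilon=\nabla\Delta^{-1}(\psi B^\varepsilon),\qquad\phi^\varepsilon=\psi A^\varepsilon,\qquad F^\varepsilon=\psi G^\varepsilon+B^\varepsilon(\partial_t\psi+u^\varepsilon\cdot\nabla\psi).$$
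Then
$$\operatorname{div}\phi^\varepsilon=\psi^2B^\varepsilon+\nabla\psi\cdot A^\varepsilon,\qquad\partial_tA^\varepsilon=-\Pi[\psi B^\varepsilon u^\varepsilon]+\nabla\Delta^{-1}F^\varepsilon.\tag{4.11}$$

Let $\Theta$ be the $L^\infty L^{30}$ norm of $|B(\rho^\varepsilon)|+|\rho^\varepsilon B'(\rho^\varepsilon)|$. By Hölder's inequality,
$$\|\psi B^\varepsilon u^\varepsilon\|_{L^2L^{10/3}}+\|F^\varepsilon\|_{L^2L^{15/8}}\le C_\psi\Theta .$$
The bounds (B) of Section 5 give $\|A^\varepsilon\|_\infty+\|\phi^\varepsilon\|_*\le C_\psi\Theta$. Using $(\phi^\varepsilon,0)$ in (4.5), we find
$$\iint\psi^2P^\varepsilon B^\varepsilon\le C_\psi\Theta .$$
Choose $B(\rho)=\omega(\rho/k)$, where $\omega$ is smooth and nondecreasing, with $\omega=0$ on $[0,1]$ and $\omega=1$ on $[2,\infty)$. Chebyshev's inequality gives $\Theta\le Ck^{-1/15}$. Hence, for large $k$,
$$\limsup_{\varepsilon\to0}\iint_{\{\rho^\varepsilon>2k\}}\psi^2(\rho^\varepsilon)^q\le C_\psi k^{-1/15}.$$

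Combine this with (4.9), and use the $L^\infty L^q$ bound near $t=0$ and $t=T$. We conclude that $(\rho^\varepsilon)^q$ is equi-integrable. Since $q\ge2$, so are $P^\varepsilon$, $(r^\varepsilon)^2$ and $r^\varepsilon\operatorname{div}u^\varepsilon$. In particular $P^\varepsilon\rightharpoonup\overline P$ in $L^1$, with $\overline P\in L^\infty L^1$.

We can now pass to the limit in (4.5) and obtain, for every $t$,
$$\mathcal F_t(\phi)+\mathcal G_t(b)=\int_0^t\!\!\int\overline P\operatorname{div}\phi\tag{4.12}$$
for two classes of test pairs:

**(I)** $(bN,b)$, where $b\in L^2W^{2,2}$ is continuous and $\partial_tb\in L^2L^{10/3}$;

**(II)** $(\phi,0)$, where $\phi$ is continuous with compact support in $\widetilde Q$, $\|\phi\|_*<\infty$ and $\operatorname{div}\phi\in L^2L^\infty$.

Indeed, smooth $b$ and $\phi$ give pairs admissible in (4.5) for all small $\varepsilon$, and (4.6) and Section 4.3 apply. The general case follows by mollification, after even reflection in time. For the pressure term, use (2.1) in class (I) and $\overline P\in L^2L^1$ in class (II).

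### 4.5. The effective viscous flux

Keep $B$ and $\psi$ fixed. By (4.10), we may assume that $B^\varepsilon(t)\rightharpoonup\overline B(t)$ for every $t$, in each $L^p$ with $p<\infty$. By Lemma 5.1, $B^\varepsilon u^\varepsilon\rightharpoonup\overline Bu$, so $(\overline B,u,\overline G)$ satisfies the equation in (4.10). Define $A$, $\phi$ and $F$ from these limits. Then (4.11) holds for them, and $\phi$ belongs to class (II).

Put $\mu_*=\frac43\mu+\lambda$. For compactly supported $\phi$, integration by parts gives
$$\int\mathbb S(\nabla u):\nabla\phi=\mu_*\int\operatorname{div}u\operatorname{div}\phi+\mu\int\nabla u:(\nabla\phi-\nabla\phi^\top).$$
Since $\nabla A^\varepsilon$ is symmetric, $\nabla\phi^\varepsilon-(\nabla\phi^\varepsilon)^\top$ contains no derivative of $A^\varepsilon$. Insert $\phi^\varepsilon$ in (4.5), and use (4.11) and the symmetry of $\Pi$. This gives
$$\iint\psi^2(P^\varepsilon-\mu_*\operatorname{div}u^\varepsilon)B^\varepsilon=-\iint u^\varepsilon\cdot W^\varepsilon+\iint F^\varepsilon\,\Delta^{-1}\operatorname{div}(\psi m^\varepsilon)+\iint Y^\varepsilon\cdot A^\varepsilon+o(1),\tag{4.13}$$
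where
$$W^\varepsilon=\Pi[\psi B^\varepsilon]\,\psi m^\varepsilon-\psi B^\varepsilon\,\Pi[\psi m^\varepsilon].$$
The field $Y^\varepsilon$ is a linear combination of $m^\varepsilon$, $m^\varepsilon\otimes u^\varepsilon$, $\nabla u^\varepsilon$ and $P^\varepsilon$, with derivatives of $\psi$ as coefficients. Inserting $\phi$ in (4.12) gives the same identity for the limits, without the $o(1)$.

Each term on the right of (4.13) converges to its counterpart:

- $W^\varepsilon$ is bounded in $L^\infty L^{5/4}$, and $W^\varepsilon(t)\rightharpoonup W(t)$ by (4.8) and fact (C) of Section 5. Since $5/4>6/5$, Lemma 5.1 applies.
- $F^\varepsilon\rightharpoonup F$ in $L^2L^2$, while $\Delta^{-1}\operatorname{div}(\psi m^\varepsilon)$ converges strongly in $L^2L^2_{\rm loc}$ by (4.8) and (B).
- $Y^\varepsilon\rightharpoonup Y$ in $L^1$, while $A^\varepsilon\to A$ boundedly and pointwise.

Since $\psi$ is arbitrary,
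$$\mu_*\big(\overline{B\operatorname{div}u}-\overline B\operatorname{div}u\big)=\overline{PB}-\overline P\,\overline B\qquad\text{a.e. in }Q.\tag{4.14}$$

### 4.6. Strong convergence of the densities

Let $\mathcal Y=\mathcal Y_{t,x}$ be the Young measure of $(\rho^\varepsilon,Z^\varepsilon)$. Its variable is written $(\rho',Z')\in\mathcal O$, and $r'=\rho'+Z'$. For $f\in\{\rho,Z,r\}$ put
$$\mathcal E_f=\overline{f\log f}-f\log f\ge0 .$$
Subtract (2.6) for the limit from the limit of (2.6) for $f^\varepsilon$. By (4.3) and the strong convergence of the initial data, for a.e. $t$,
$$\int\mathcal E_f(t)=-\int_0^t\!\!\int\big(\overline{f\operatorname{div}u}-f\operatorname{div}u\big).\tag{4.15}$$

*Reduction to one density.* The right-hand side of (4.15) is additive in $f$, so $\int(\mathcal E_\rho+\mathcal E_Z-\mathcal E_r)(t)=0$. We have
$$\rho\log\rho+Z\log Z-r\log r=r\Psi(\rho/r),\qquad\Psi(c)=c\log c+(1-c)\log(1-c),$$
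and $\Psi$ is strictly convex. Where $r>0$, the measure $(r'/r)\mathcal Y$ is a probability measure under which $\rho'/r'$ has mean $\rho/r$. Jensen's inequality gives $\mathcal E_\rho+\mathcal E_Z-\mathcal E_r\ge0$, and so equality holds a.e. By strict convexity, $\mathcal Y$ is concentrated on the ray $Z'=\vartheta\rho'$, where $\vartheta=Z/\rho$. Where $r=0$, $\mathcal Y$ is the Dirac mass at the origin.

*The remaining density.* Fix a point with $\rho>0$ and write $p(\tau)=P(\tau,\vartheta\tau)$. Let $T_k\in C^1$ be nondecreasing and $1$-Lipschitz, equal to the identity on $[0,k]$ and constant on $[2k,\infty)$. By H4,
$$|\mathcal R(\rho',\vartheta)-\mathcal R(\rho,\vartheta)|\le C\frac{|\rho'-\rho|}{\rho'+\rho}.$$
For $\rho'+\rho\le4\overline R$ this is the Lipschitz bound. Otherwise either both values vanish, or $|\rho'-\rho|\ge(\rho'+\rho)/2$. Since $\mathcal P$ is monotone, it follows that
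$$\big(p(\rho')-p(\rho)\big)\big(T_k(\rho')-T_k(\rho)\big)\ge-C\frac{(\rho'-\rho)^2}{\rho'+\rho}.$$
Taylor's formula gives
$$\frac{(\rho'-\rho)^2}{2(\rho'+\rho)}\le\rho'\log\rho'-\rho\log\rho-(1+\log\rho)(\rho'-\rho).$$
Integrating against $\mathcal Y$, we obtain
$$\overline{PT_k}-\overline P\,\overline{T_k}\ge-C\mathcal E_\rho-\big(\overline P-p(\rho)\big)\big(\overline{T_k}-T_k(\rho)\big).$$
The last product tends to zero a.e. as $k\to\infty$. Where $\rho=0$, the left-hand side vanishes.

Use (4.14) with $B=T_k$. By equi-integrability of $(\rho^\varepsilon)^2$, its left-hand side converges in $L^1$ to $\mu_*(\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u)$. Therefore
$$\mu_*\big(\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u\big)\ge-C\mathcal E_\rho\qquad\text{a.e. in }Q.$$
Now (4.15) and Gronwall's lemma give $\mathcal E_\rho=0$. Hence $\mathcal Y$ is a Dirac mass a.e., and by equi-integrability
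$$(\rho^\varepsilon,Z^\varepsilon)\to(\rho,Z)\ \text{ in }L^q((0,T)\times\mathbb R^3),\qquad\overline P=P(\rho,Z).\tag{4.16}$$

### 4.7. General test functions

Let $(\phi,b)$ be as in Definition 1.1(ii). The function $b=(\phi\circ\varphi_\eta)\cdot\nu$ is continuous, and $|\partial_tb|\le C(1+|\partial_t\eta|)$. Thus $(bN,b)$ belongs to class (I).

The remainder $\phi^0=\phi-bN$ satisfies $|\phi^0|\le Cd$ for $0<d<\delta_0$. Hence, uniformly in $\delta$,
$$|\nabla(\theta_\delta\phi^0)|\le C(1+|\nabla\eta|),\qquad|\partial_t(\theta_\delta\phi^0)|\le C(1+|\partial_t\eta|).$$
By (4.7), $(\theta_\delta\phi^0,0)$ belongs to class (II). It agrees with $(\phi^0,0)$ outside the layer $\{0<d<2\delta\}$. By (4.1), (4.2) and (4.7), the function
$$\big(|P|+|m||u|+|\nabla u|\big)(1+|\nabla\eta|)+|m|(1+|\partial_t\eta|)$$
is integrable on $Q\cap\operatorname{supp}\chi$. Dominated convergence as $\delta\to0$ gives (4.12) for $(\phi^0,0)$. Adding the identity for $(bN,b)$ proves (1.3).

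### 4.8. Summary of the proof of Theorem 1.2

The time $T_F$ and its characterization were obtained in Section 4.1. The regularity, initial values, kinematic condition and continuity equations follow from (4.1), (4.7) and Section 4.3. The momentum equation was proved in Section 4.7.

It remains to pass to the limit in (d). Discard the nonnegative terms of $\operatorname{Diss}$ that do not appear in Definition 1.1(iv). By (4.6) and (4.16), along a subsequence $K(\eta^\varepsilon(t))$ and $\int H(\rho^\varepsilon,Z^\varepsilon)(t)$ converge for a.e. $t$. The kinetic energies are lower semicontinuous by (4.8) and (3.3), and the two remaining dissipation terms by convexity. Since $E^\varepsilon(0)\to E_0$, we obtain (iv), and with it $r|u|^2\in L^\infty L^1$. This completes the proof. ∎

## 5. Appendix

We used the following classical facts.

**(A) Commutator lemma** [DL]. Let $f\in L^2(0,T;L^2_{\rm loc})$ and $u\in L^2(0,T;W^{1,2}_{\rm loc})$ on a cylinder, and let $\omega_\delta$ be a standard spatial mollifier. Then
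$$\operatorname{div}((f*\omega_\delta)u)-\operatorname{div}(fu)*\omega_\delta\to0\quad\text{in }L^1(0,T;L^1_{\rm loc}).$$

**(B) Potential estimates.** On $\mathbb R^3$, $\Pi=\nabla^2\Delta^{-1}$ is bounded on $L^p$ for $1<p<\infty$, and $\nabla\Delta^{-1}$ is bounded from $L^{15/8}$ to $L^5$. On functions supported in a fixed ball, $\nabla\Delta^{-1}$ is compact from $L^p$ to $L^\infty$ for $p>3$, and from $L^{4/3}$ to $L^2_{\rm loc}$.

**(C) Div–curl lemma** [FNP, Lemma 3.4]. Let $f_n\rightharpoonup f$ in $L^{p_1}(\mathbb R^3)$ and $g_n\rightharpoonup g$ in $L^{p_2}(\mathbb R^3)$, where $p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2<1$. Then
$$f_n\Pi_{ij}g_n-g_n\Pi_{ij}f_n\rightharpoonup f\Pi_{ij}g-g\Pi_{ij}f\quad\text{in }L^p .$$

**(D) Young measures.** Let $v_n$ be bounded in $L^1$ on a set of finite measure, with values in a closed set $\mathcal O\subset\mathbb R^2$. A subsequence generates probability measures $\mathcal Y$ on $\mathcal O$ such that $g(v_n)\rightharpoonup\langle\mathcal Y,g\rangle$ in $L^1$ whenever $g$ is continuous and $g(v_n)$ is equi-integrable. If $\mathcal Y$ is a Dirac mass a.e., the subsequence converges in measure.

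**Lemma 5.1.** *Let $\mathcal B\subset\mathbb R^3$ be a ball and $p>6/5$. Suppose that $g_n$ is bounded in $L^\infty L^p(\mathcal B)$, that $g_n(t)\rightharpoonup g(t)$ for a.e. $t$, and that $v_n\rightharpoonup v$ in $L^2W_0^{1,2}(\mathcal B)$. Then $\iint g_nv_n\to\iint gv$.*

*Proof.* The embedding $L^p(\mathcal B)\subset W^{-1,2}(\mathcal B)$ is compact. By dominated convergence, $g_n\to g$ strongly in $L^2W^{-1,2}(\mathcal B)$. ∎
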